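\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\CZ}{C^{*}_{r}(\Z)}
\newcommand{\set}[1]{\ddot{#1}}
\newcommand{\cone}{\mathtt{Cif}1}
\newcommand{\ctwo}{\mathtt{Cif}2}
\newcommand{\cspan}{\overline{\operatorname{Span}}}


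\begin{document}
\title[Non-abelian factors of an irrational rotation]
{A short proof of the classification of non-abelian factors of an irrational rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,T)$ be an irrational rotation of the circle. Amrutam, E.~Glasner and
Y.~Glasner classified the intermediate $C^*$-algebras
\[
\CZ \subset \cA \subset C(X)\rtimes_r \Z
\]
in terms of ideal functions. We give a short, self-contained proof of their
theorem. Its analytic part is one observation: a bounded functional turns the
$\Z$-orbit of an element into the values of a continuous function on a dense
subset of the circle, and it turns the Fourier components of that element into
the Fourier coefficients of the same function. The classification of the ideals
of $\cA$ and the formula for the join of two intermediate algebras follow in a
few more lines.
\end{abstract}

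\maketitle
\tableofcontents

\section{Introduction}

An action of a countable group $\Gamma$ on a compact space $X$ determines an
inclusion $C^*_r(\Gamma)\subset C(X)\rtimes_r\Gamma$, and each dynamical factor
$Y$ of $X$ supplies an algebra $C(Y)\rtimes_r\Gamma$ between the two. In
\cite{AGG}, Amrutam, E.~Glasner and Y.~Glasner regard all the intermediate
$C^*$-algebras as non-commutative factors of the system. Their main theorem
lists these factors for an irrational rotation. Our purpose is to give a simpler
proof of that theorem. We begin by recalling its terms.

Fix $\alpha\in\R$ with $\alpha/2\pi$ irrational. Put $X=\R/2\pi\Z$,
$Tx=x+\alpha$ and $\cC=C(X)\rtimes_r\Z$. The algebra $\cC$ is generated by the
unitary $u=e^{ix}\in C(X)$ and the canonical unitaries $\lambda_k$, $k\in\Z$,
which satisfy $\lambda_k g\lambda_k^*=g\circ T^k$ for $g\in C(X)$. We identify
the subalgebra $\CZ$ generated by the $\lambda_k$ with $C(S^1)$, where
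$S^1=\R/2\pi\Z$ is a second circle and $\lambda_k$ is the function $e^{ikt}$. On
this circle we write $\tau t=t+\alpha$.

Let $\cI$ be the set of closed ideals of $\CZ$. For a function
$\fc:\Z\to\cI$, let $\set{\fc}(n)\subset S^1$ be the common zero set of the
ideal $\fc(n)$. Write $\fc_1\preceq\fc_2$ if $\fc_1(n)\subset\fc_2(n)$ for all
$n$. We call $\fc$ an \emph{ideal function} if $\fc(0)=\CZ$. The ideal functions
form a lattice $\fD$, with
\[
(\fc_1\wedge\fc_2)(n)=\fc_1(n)\cap\fc_2(n),\qquad
(\fc_1\mathbin{\overline{\vee}}\fc_2)(n)=\overline{\fc_1(n)+\fc_2(n)}.
\]
The $C^*$-algebras $\CZ\subset\cA\subset\cC$ form a lattice $\fA$, with
$\cA_1\wedge\cA_2=\cA_1\cap\cA_2$ and $\cA_1\vee\cA_2=C^*(\cA_1,\cA_2)$. The two
lattices are related by the order-preserving maps $\Phi:\fD\to\fA$ and
$\Psi:\fA\to\fD$,
\[
\Phi(\fc)=C^*\bigl(u^n\eta \mid n\in\Z,\ \eta\in\fc(n)\bigr),\qquad
\Psi(\cA)(n)=\{\eta\in\CZ \mid u^n\eta\in\cA\}.
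\]
The last set is a closed ideal because $\cA$ is a closed right module over the
commutative algebra $\CZ$.

\begin{definition}\label{def:closed}
We say that $\fc\in\fD$ is \emph{closed}, and write $\fc\in\fC$, if for all
$m,n\in\Z$:
\begin{itemize}
\item[$\cone$] $\set{\fc}(-n)=\tau^n\set{\fc}(n)$,
\item[$\ctwo$] $\set{\fc}(m+n)\subset\tau^{-m}\set{\fc}(n)\cup\set{\fc}(m)$.
\end{itemize}
The set $\fC$ is equipped with the meet $\wedge$ and with the \emph{closed join}
$\fc_1\vee\fc_2=\Psi\Phi(\fc_1\mathbin{\overline{\vee}}\fc_2)$.
\end{definition}

In \cite{AGG}, $\ctwo$ is imposed only when $\fc(m)$ and $\fc(n)$ are both
nonzero. This is the same condition, since otherwise its right-hand side is
$S^1$.

\begin{theorem}[Main theorem, {\cite[Theorem 1.2]{AGG}}]\label{thm:main}
The following hold for all $\fc\in\fD$ and $\cA\in\fA$.
\begin{enumerate}
\item\label{itm:GC} $\Phi(\fc)\subset\cA$ if and only if $\fc\preceq\Psi(\cA)$.
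That is, $(\Phi,\Psi)$ is a monotone Galois connection.
\item\label{itm:perfect} $\Phi\Psi(\cA)=\cA$.
\item\label{itm:closed} $\Psi\Phi(\fc)=\fc$ if and only if $\fc\in\fC$.
\item\label{itm:isom} The maps $\Phi|_{\fC}:\fC\to\fA$ and $\Psi:\fA\to\fC$ are
mutually inverse lattice isomorphisms.
\end{enumerate}
\end{theorem}

The substance of the theorem is item (\ref{itm:perfect}). An element $a\in\cC$
has Fourier components $P_na\in u^n\CZ$. One has to show that the components of
an element of $\cA$ lie in $\cA$ (\emph{extraction}), and that $a$ lies in the
closed span of its components (\emph{synthesis}). These are usually proved by two
different methods. We obtain them together, from the two inclusions in
\[
\cspan\{\lambda_k a\lambda_k^* \mid k\in\Z\}=\cspan\{P_na \mid n\in\Z\}.
\]
A functional annihilates the left-hand side when a certain continuous scalar
function vanishes on $\Z\alpha$, and it annihilates the right-hand side when the
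Fourier coefficients of that function vanish. Both conditions say that the
function is zero. The same function also shows that the maps $P_n$ exist. So the
proof needs the density of $\Z\alpha$ and the Hahn--Banach theorem, but no
averaging operators, Fej\'er approximation, conditional expectations, completely
bounded maps or vector-valued integrals.

The argument applies equally to ideals. For any $\fj:\Z\to\cI$ put
\[
[\fj]=\cspan\{u^n\eta \mid n\in\Z,\ \eta\in\fj(n)\},
\]
and for a closed two-sided ideal $J$ of $\cA\in\fA$ define $\Psi(J):\Z\to\cI$ by
the formula used for $\Psi(\cA)$.

\begin{theorem}[cf.\ {\cite[Theorem 1.4]{AGG}}]\label{thm:ideal}
Let $\fc\in\fC$ and $\cA=\Phi(\fc)$. Then $J\mapsto\Psi(J)$ is an order
isomorphism from the closed two-sided ideals of $\cA$ onto the functions
$\fj:\Z\to\cI$ with $\fj\preceq\fc$ and
\begin{equation}\label{eq:jclosed}
\set{\fj}(-n)=\tau^n\set{\fj}(n),\qquad
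\set{\fj}(m+n)\subset\tau^{-m}\set{\fc}(n)\cup\set{\fj}(m)\qquad(m,n\in\Z).
\end{equation}
Its inverse is $\fj\mapsto[\fj]$.
\end{theorem}

Let us compare this with earlier work. In \cite[Section 3.1]{AGG}, extraction is
carried out in several steps. Fourier truncations are extended to $\cC$ as
completely bounded maps, averages built from approximate roots of unity isolate
the lowest pair of frequencies $\pm q$, a differentiation separates $q$ from
$-q$, and an induction reaches the other frequencies. Synthesis is then supplied
by an operator-valued Fej\'er theorem. Proposition \ref{prop:span} below replaces
all of this. The algebraic computations of Section \ref{sec:prelim}, and the use
of the maps $P_n$ in item (\ref{itm:closed}), are essentially those of
\cite{AGG}.

After viewing $\cC$ as a crossed product of $C(S^1)$, one can also deduce Theorem
\ref{thm:main} from the earlier work of Brown, Exel, Fuller, Pitts and Reznikoff
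\cite[Section 5]{BEFPR} on free actions of groups with the approximation
property. That work was extended by Kennedy and Ursu \cite{KU}, and by Anshu,
Amrutam and Karmakar \cite{AAK}. These results are far more general than the one
proved here. Their proofs again have two parts: an averaging theorem for the
conditional expectation gives extraction, and a net of Fej\'er-type multipliers
gives synthesis.

Our ingredients are classical. For a given circle action, the proof of synthesis
by Hahn--Banach and scalar Fourier coefficients appears in Exel
\cite[Proposition 2.5]{Exel}, who refers to Paschke. The fact that conjugation by
a generator of $\cC$ runs through a dense subgroup of a circle action $\gamma$
underlies the textbook proof that $\cC$ is simple
\cite[Section VI.1]{Davidson}. In that language our scalar function is
$\theta\mapsto\omega(\gamma_\theta(a))$. What we add is that this function can be
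written down directly, without constructing $\gamma$ or its spectral projections,
and that it alone does all the analytic work in Theorem \ref{thm:main}. None of
the results cited above is used in the proofs.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Monomials in the crossed product}
A \emph{polynomial} is a finite sum $\sum_n u^n\eta_n$ with $\eta_n\in\CZ$. The
polynomials are dense in $\cC$, because the finite sums $\sum_k g_k\lambda_k$
with $g_k\in C(X)$ are dense in $\cC$ and the $u^n$ span a dense subspace of
$C(X)$. Since $\lambda_k u^n=e^{ink\alpha}u^n\lambda_k$ and $\CZ$ is commutative,
\begin{equation}\label{eq:conj}
\lambda_k(u^n\eta)\lambda_k^*=e^{ink\alpha}\,u^n\eta\qquad(\eta\in\CZ).
\end{equation}
The same commutation relation says that $\eta u^n=u^n(\eta\circ\tau^n)$ for
$\eta=\lambda_k$. By linearity and continuity this holds for every $\eta\in\CZ$.
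Hence, for $\eta,\xi\in\CZ$,
\begin{equation}\label{eq:rules}
(u^n\eta)^*=u^{-n}(\overline{\eta}\circ\tau^{-n}),\qquad
(u^n\eta)(u^m\xi)=u^{m+n}(\eta\circ\tau^m)\xi .
\end{equation}

\subsection{A lemma on zero sets}
The next lemma, with $\fj=\fc$, shows that $\cone$ and $\ctwo$ express closure
under adjoints and under products.

\begin{lemma}\label{lem:zero}
Let $\fc,\fj:\Z\to\cI$.
\begin{enumerate}
\item $(u^n\fj(n))^*\subset u^{-n}\fj(-n)$ for all $n$ if and only if
$\set{\fj}(-n)=\tau^n\set{\fj}(n)$ for all $n$.
\item $u^n\fc(n)\cdot u^m\fj(m)\subset u^{m+n}\fj(m+n)$ if and only if
$\set{\fj}(m+n)\subset\tau^{-m}\set{\fc}(n)\cup\set{\fj}(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed ideal of $C(S^1)$ consists of all the functions that vanish on its
common zero set. The functions $\overline{\eta}\circ\tau^{-n}$, with
$\eta\in\fj(n)$, have common zero set $\tau^n\set{\fj}(n)$. So by
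\eqref{eq:rules} the inclusion in (1) means
$\set{\fj}(-n)\subset\tau^n\set{\fj}(n)$, and using this for both $n$ and $-n$
gives equality. Likewise (2) holds because the functions $(\eta\circ\tau^m)\xi$,
with $\eta\in\fc(n)$ and $\xi\in\fj(m)$, have common zero set
$\tau^{-m}\set{\fc}(n)\cup\set{\fj}(m)$.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{Orbits and Fourier components}
For $f\in C(X)$ we write
$\widehat{f}(n)=\frac{1}{2\pi}\int_0^{2\pi}f(\theta)e^{-in\theta}\,d\theta$.

\begin{prop}\label{prop:span}
There are linear contractions $P_n:\cC\to u^n\CZ$, $n\in\Z$, such that
$P_n\bigl(\sum_m u^m\eta_m\bigr)=u^n\eta_n$ for every polynomial. For every
$a\in\cC$,
\begin{equation}\label{eq:span}
\cspan\{\lambda_k a\lambda_k^* \mid k\in\Z\}=\cspan\{P_na \mid n\in\Z\}.
\end{equation}
\end{prop}

\begin{proof}
Let $\omega$ be a bounded linear functional on $\cC$. For a polynomial
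$a=\sum_n u^n\eta_n$ put $P_na=u^n\eta_n$ and
$f_a(\theta)=\sum_n\omega(u^n\eta_n)e^{in\theta}$. By \eqref{eq:conj},
\begin{equation}\label{eq:two}
f_a(k\alpha)=\omega(\lambda_k a\lambda_k^*),\qquad
\widehat{f_a}(n)=\omega(P_na)\qquad(k,n\in\Z).
\end{equation}
Since $\Z\alpha$ is dense in $X$,
\[
|\omega(P_na)|\le\|f_a\|_\infty=\sup_k|\omega(\lambda_k a\lambda_k^*)|
\le\|\omega\|\,\|a\|.
\]
As $\omega$ is arbitrary, $\|P_na\|\le\|a\|$. These bounds, applied to the
difference of two expansions of $a$, show that $P_na$ and $f_a$ do not depend on
the expansion. They also show that $P_n$ and $a\mapsto f_a$ extend continuously
to all of $\cC$, with values in the Banach spaces $u^n\CZ$ and $C(X)$
respectively. The identities \eqref{eq:two} persist by continuity.

Now let $a\in\cC$. A continuous function on $X$ is determined by its values on
$\Z\alpha$, and also by its Fourier coefficients. So \eqref{eq:two} gives
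\[
\omega(\lambda_k a\lambda_k^*)=0\ \text{ for all }k
\quad\Longleftrightarrow\quad f_a=0\quad\Longleftrightarrow\quad
\omega(P_na)=0\ \text{ for all }n.
\]
The two sides of \eqref{eq:span} are thus annihilated by the same functionals,
and they coincide by the Hahn--Banach theorem.
\end{proof}

No summation kernel is hidden in the uniqueness of Fourier coefficients. By
construction $f_a$ is a uniform limit of trigonometric polynomials, so if it is
orthogonal to all of them, it is orthogonal to itself.

For any $\fj:\Z\to\cI$, the contraction $P_n$ maps $[\fj]$ into the closed
subspace $u^n\fj(n)$, and it fixes $u^n\eta$ for every $\eta\in\CZ$. Therefore
\begin{equation}\label{eq:recover}
u^n\eta\in[\fj]\quad\Longleftrightarrow\quad\eta\in\fj(n).
\end{equation}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(\ref{itm:GC}) Both conditions say that $u^n\fc(n)\subset\cA$ for every $n$.

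(\ref{itm:perfect}) Let $a\in\cA$. Every $\lambda_k a\lambda_k^*$ lies in $\cA$,
so \eqref{eq:span} gives $P_na\in\cA\cap u^n\CZ=u^n\Psi(\cA)(n)$. By
\eqref{eq:span} again, $a$ lies in the closed span of the $P_na$. Hence
$\cA\subset[\Psi(\cA)]\subset\Phi\Psi(\cA)\subset\cA$.

(\ref{itm:closed}) Suppose that $\fc=\Psi(\cA)$ for some $\cA\in\fA$. By
\eqref{eq:rules}, the spaces $u^n\fc(n)=\cA\cap u^n\CZ$ satisfy both inclusions
of Lemma \ref{lem:zero} with $\fj=\fc$, so $\fc\in\fC$. This applies in
particular when $\fc=\Psi\Phi(\fc)$. Conversely, if $\fc\in\fC$, the same lemma
shows that $[\fc]$ is a $C^*$-algebra. Then $\Phi(\fc)=[\fc]$, and
\eqref{eq:recover} reads $\Psi\Phi(\fc)=\fc$.

(\ref{itm:isom}) We have just seen that $\Psi(\fA)\subset\fC$. By
(\ref{itm:perfect}) and (\ref{itm:closed}), $\Phi|_\fC$ and $\Psi$ are mutually
inverse order-preserving bijections. Let $\fc_1,\fc_2\in\fC$ and
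$\cA_i=\Phi(\fc_i)$. The definition of $\Psi$ gives
$\Psi(\cA_1\cap\cA_2)=\fc_1\wedge\fc_2$. Both $\cA_1\vee\cA_2$ and
$\Phi(\fc_1\mathbin{\overline{\vee}}\fc_2)$ are the $C^*$-algebra generated by
all the spaces $u^n\fc_i(n)$, so $\Psi(\cA_1\vee\cA_2)=\fc_1\vee\fc_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
We know that $\cA=[\fc]$ and $\Psi(\cA)=\fc$. Let $J$ be a closed two-sided ideal
of $\cA$ and put $\fj=\Psi(J)$, so that $\fj\preceq\fc$. Since $J^*=J$ and
$\cA J\subset J$, Lemma \ref{lem:zero} gives \eqref{eq:jclosed}. Since
$\lambda_kJ\lambda_k^*\subset J$, the argument for item (\ref{itm:perfect}) gives
$J=[\fj]$.

Conversely, let $\fj\preceq\fc$ satisfy \eqref{eq:jclosed}. By Lemma
\ref{lem:zero}, $[\fj]$ is a closed self-adjoint left ideal of $[\fc]=\cA$, hence
a two-sided ideal, and $\Psi([\fj])=\fj$ by \eqref{eq:recover}. Both maps
preserve order.
\end{proof}

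\section{Further structural results}

Nothing in this section is needed for the theorems above.

\subsection{A formula for the closed join}
The maps $P_n$ also make the join in $\fC$ explicit.

\begin{prop}[{\cite[Proposition 4.1]{AGG}}]\label{prop:join}
Let $\fc_1,\fc_2\in\fC$ and $\fd=\fc_1\vee\fc_2$. Then
\[
\set{\fd}(n)=\bigcap\ \bigcup_{r=1}^{s}
\tau^{-(j_{r+1}+\dots+j_s)}\,\set{\fc}_{\epsilon_r}(j_r),
\]
where the intersection runs over all $s\ge1$, all
$\epsilon_1,\dots,\epsilon_s\in\{1,2\}$ and all integers $j_1,\dots,j_s$ with sum
$n$.
\end{prop}

\begin{proof}
The union of the spaces $u^j\fc_i(j)$ is self-adjoint by Lemma \ref{lem:zero}. So
the $C^*$-algebra $\Phi(\fd)$ which it generates is the closed span of the words
\[
(u^{j_1}\eta_1)\cdots(u^{j_s}\eta_s)
=u^{j_1+\dots+j_s}\prod_{r=1}^{s}\eta_r\circ\tau^{j_{r+1}+\dots+j_s},
\qquad \eta_r\in\fc_{\epsilon_r}(j_r).
\]
Applying $P_n$, we see that $\fd(n)$ is the closed span of the functions
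$\prod_r\eta_r\circ\tau^{j_{r+1}+\dots+j_s}$ with $j_1+\dots+j_s=n$. The stated
set is their common zero set.
\end{proof}

In \cite{AGG} the intersection is restricted to $s\ge2$ and alternating
$\epsilon_r$. This gives the same set: since $\set{\fc}_i(0)=\emptyset$, terms
with $j_r=0$ may be inserted at will.

\subsection{Rotations of compact abelian groups}
Let $X$ be a compact abelian group and $\Gamma$ a countable dense subgroup acting
by translations. This setting is proposed for further study in
\cite[Section 1]{AGG}, and it also falls within the scope of \cite{BEFPR}. The
proofs above cover it after a change of notation. Replace $k\in\Z$ and
$k\alpha\in X$ by $s\in\Gamma$, the powers $u^n$ by the characters
$\chi\in\widehat{X}$, the circle $S^1$ by $\widehat{\Gamma}$, and $\tau^n$ by
translation by $\chi|_\Gamma$. Equation \eqref{eq:conj} becomes
$\lambda_s(\chi\eta)\lambda_s^*=\chi(s)\,\chi\eta$, and the function attached to
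a polynomial $a=\sum_\chi\chi\eta_\chi$ is
$f_a=\sum_\chi\omega(\chi\eta_\chi)\chi\in C(X)$. With these substitutions the
arguments of Sections \ref{sec:prelim} and \ref{sec:main} are unchanged. Thus
Theorems \ref{thm:main} and \ref{thm:ideal} hold for the inclusion
$C^*_r(\Gamma)\subset C(X)\rtimes_r\Gamma$, with ideal functions defined on
$\widehat{X}$.

\end{document}
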